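# Reach and limits of the quasistatic description of structure growth in $f(R)$ gravity through uniform bounds on the full density perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the exact linear dust perturbations of metric $f(R)$ gravity, on the exact background, with the quasistatic approximation. We prove an error bound with explicit constants that holds at every wavenumber, including super-Hubble ones. For a class containing the Hu–Sawicki and Starobinsky models, the error in the density, velocity and lensing potential is $O(|f_{R_0}|)$, and we find the leading correction. For sufficiently small $|f_{R_0}|$ and a mild condition on the spectrum, the full equations of these models strictly raise $\sigma_8$ and $f_g\sigma_8$ above their $\Lambda$CDM values. Viability and $|F-1|\ll1$ do not by themselves justify the approximation. We construct models with $0<F<1$, $F_R>0$ and arbitrarily small $|F-1|$ in which the effective gravitational constant at a sub-Hubble scale takes any prescribed value below Newton's.

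## 1. Introduction

Several late-time probes have reported less clustering than the $\Lambda$CDM model predicts from the microwave background [2]. This has renewed interest in structure growth in modified gravity. The $f(R)$ theories [3], and especially the Hu–Sawicki (HS) and Starobinsky models [4,5], are standard test cases. Their predictions are usually computed in the quasistatic approximation [6].

Ref. [7] derived the full fourth-order equation for the density contrast and argued that it reduces to the quasistatic one on sub-Hubble scales when $F={\rm d}f/{\rm d}R$ is close to one. Barroso Varela and de la Cruz-Dombriz [1] extended this to the metric potentials and confirmed the agreement numerically for the $n=2$ HS model. They obtained $|f_{R_0}|\lesssim10^{-6}$–$10^{-5}$ from growth data and concluded that this model cannot ease the $\sigma_8$ tension.

The closest other work is that of Hojjati et al. [8], who estimated near-horizon effects to be of order $H^2/m^2$, with $m$ the scalaron mass, and tested the approximation numerically. Noller et al. [9] found it accurate beyond the horizon on slowly rolling backgrounds. Refs. [10–12] study its range of validity, and Ref. [11] warns that rapid time dependence can spoil it. We are not aware of a proved error bound in this literature, and recent arguments that $f(R)$ gravity enhances growth [13,14] start from the quasistatic formula. LeFloch and Ma [15] prove the general-relativistic limit using oscillator estimates uniform in the mass, but near Minkowski space.

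Here we prove such a bound for all scales, establish the conclusion about $\sigma_8$ for a class of models from the full equations, and give a counterexample to the general criterion of Refs. [1,7]. All results concern linear theory with dust. We fit no data and do not tighten the observational limit on $f_{R_0}$.

We use the metric
$$
{\rm d}s^2=a^2\left[-(1+2\Phi){\rm d}\eta^2+(1-2\Psi){\rm d}\mathbf x^2\right]
$$
and set $8\pi G=c=1$. Primes, dots and the subscript $N$ denote derivatives with respect to $\eta$, cosmic time and $N=\ln a$. We write $\mathcal H=aH$, $\rho=\rho_0/a^3$ and $\Phi_{\rm WL}=(\Phi+\Psi)/2$. The notation $X\asymp Y$ means that $X/Y$ lies between two positive constants, and $[X]_+=\max(X,0)$.

Section 2 collects facts about growth on a $\Lambda$CDM background. Section 3 derives the exact system and states the error bounds. Section 4 treats $\sigma_8$, Section 5 gives the counterexample, and Section 6 concludes. The longer estimates are in the appendices.

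## 2. Density perturbations in $\Lambda$CDM

Let $H_\Lambda^2=(\rho+\Lambda)/3$ and $\Omega_m=\rho/(\rho+\Lambda)$, with $\Lambda>0$. We work from an arbitrary initial time $N_i$ and assume $\Omega_m\ge1/4$ throughout. For a coupling $\mu=1+\kappa/3$ with $0\le\kappa(N)\le1$, the growth equation is
$$
Y_N=\frac{\Pi}{a^2H_\Lambda},\qquad \Pi_N=\tfrac32\mu\Omega_ma^2H_\Lambda Y. \tag{1}
$$
Let $D$ be the growing mode for $\kappa=0$, and give $Y$ the same data as $D$ at $N_i$. The growth rate $g=Y_N/Y$ obeys
$$
g_N=\tfrac32\mu\Omega_m-g^2-\left(2-\tfrac32\Omega_m\right)g .
$$
At $g=6/5$ the right side is negative. At $g=\Omega_m$ we have $(g-\Omega_m)_N\ge\frac52\Omega_m(1-\Omega_m)>0$. The rate $g_\Lambda=D_N/D$ starts as $1-\frac6{11}(1-\Omega_m)$ and cannot cross $1$. Hence
$$
\Omega_m\le g\le\tfrac65,\qquad g_\Lambda\le1,\qquad \Gamma\equiv\frac{3\mu\Omega_m}{2g}\le2. \tag{2}
$$

The difference of the two rates satisfies
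$$
(g-g_\Lambda)_N=\tfrac12\kappa\Omega_m-\left(g+g_\Lambda+2-\tfrac32\Omega_m\right)(g-g_\Lambda).
$$
The source is at least $\kappa/8$ and the damping coefficient is less than $4$. Integrating twice gives
$$
\ln\frac{Y_N}{D_N}\ge\ln\frac YD\ge\frac1{32}\int_0^{N-N_i}\left(1-e^{-4\tau}\right)\kappa(N-\tau)\,{\rm d}\tau. \tag{3}
$$

## 3. $f(R)$ gravity

We take the Lagrangian $\frac12f(R)+\mathcal L_m$ with smooth $f$. As in Ref. [1], viability requires $0<F<1$ and $F_R={\rm d}F/{\rm d}R>0$. Define
$$
V=\frac{FR-f}2,\qquad J=2f-FR,\qquad M^2=\frac13\frac{{\rm d}J}{{\rm d}F}=\frac13\left(\frac F{F_R}-R\right).
$$
The trace of the field equations is $3\Box F=J-\rho$.

### 3.1 Background evolution

The background equations are [3]
$$
3FH^2+3H\dot F=\rho+V,\qquad 2F(\mathcal H^2-\mathcal H')=a^2\rho+F''-2\mathcal HF', \tag{4}
$$
$$
3(\ddot F+3H\dot F)=\rho-J. \tag{5}
$$
We measure the departure from $\Lambda$CDM by
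$$
\alpha=\frac{F'}{\mathcal HF},\qquad \beta=\frac{F''}{\mathcal H^2F},\qquad \gamma=\frac{H_\Lambda}{\sqrt F H}-1,\qquad \varepsilon=\frac Hm,
$$
where
$$
m^2=M^2-\frac R6-\frac\rho{2F}+3\alpha H^2. \tag{6}
$$

Fix $2<\nu_-\le\nu_+$. We call $f$ *regular* if $f-R+2\Lambda\to0$ as $R\to\infty$ and, for $R\ge4\Lambda$,
$$
F_R>0,\qquad \nu_-\le\nu\equiv-\frac{RF_{RR}}{F_R}\le\nu_+,\qquad |R\nu_R|\le\nu_+ .
$$
Integration from infinity then gives
$$
1-F\asymp RF_R,\qquad 1-F\le RF_R,\qquad 0\le f-R+2\Lambda=O(R^2F_R). \tag{7}
$$
For regular models we take $a\le1$ and $\frac14\le\Omega_{m,0}\le\frac12$, and put $|f_{R_0}|=1-F(\rho_0+4\Lambda)$. As $|f_{R_0}|\to0$, the HS model has $\nu\to n+2$ and the Starobinsky model has $\nu\to2n+2$, with $R\nu_R\to0$. Both are therefore regular.

In statements about regular models, the implied constants and the meaning of "small $|f_{R_0}|$" depend only on $\nu_\pm$. They do not depend on the wavenumber or on $N_i$.

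**Lemma 1.** *Let $f$ be regular with small $|f_{R_0}|$, and start the background with $J=\rho$ and $J_N=-3\rho$. The solution exists up to $a=1$, and:*

1. *$\varepsilon^2\asymp1-F=O(|f_{R_0}|)$. For $j=1,2,3$, both the supremum and the integral of $\varepsilon^j$ over $[N_i,N]$ are $O(\varepsilon^j(N))$.*
2. *$R=(\rho+4\Lambda)(1+O(\varepsilon^2))$ and $\alpha=-3\Omega_m\varepsilon^2+O(\varepsilon^3)$.*
3. *$\alpha_N,\beta,\gamma,\gamma_N=O(\varepsilon^2)$, $\beta_N=O(\varepsilon)$, and $\gamma\ge\alpha/2-O(\varepsilon^4)$.*
4. *$(\ln m^2)_N=-3\nu\rho/(\rho+4\Lambda)+O(\varepsilon)$ and $(\ln m^2)_{NN}=O(1)$.*

The proof is in Appendix B.

### 3.2 Density perturbations in $f(R)$ gravity

With $v$ the velocity potential, the standard linearized equations are [3,16]
$$
\begin{aligned}
&2F\left[k^2\Psi+3\mathcal H(\Psi'+\mathcal H\Phi)\right]+3F'(\Psi'+2\mathcal H\Phi)=-a^2\rho\delta+3\mathcal H\delta F'+(k^2-3\mathcal H')\delta F,\\
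&2F(\Psi'+\mathcal H\Phi)+F'\Phi=\delta F'-\mathcal H\delta F-a^2\rho v,\\
&F(\Psi-\Phi)=\delta F,\qquad \delta'=3\Psi'+k^2v,\qquad v'+\mathcal Hv=-\Phi .
\end{aligned}
$$
Introduce the comoving quantities $\Delta=\delta-3\mathcal Hv$, $\chi=\delta F+F'v$ and $\mathcal R=\Psi-\mathcal Hv$. Then $\Psi'+\mathcal H\Phi=\mathcal R'+(\mathcal H'-\mathcal H^2)v$. By Eq. (4), $v$ cancels from both constraints, leaving
$$
2F\mathcal R'=\chi'-\mathcal H\chi,\qquad
-2Fk^2\Phi_{\rm WL}=a^2\rho\Delta-3(\mathcal H^2-\mathcal H')\chi+3F'\mathcal R'. \tag{8}
$$
The continuity equation and the linearized trace equation in the dust frame read
$$
\Delta'=3\mathcal R'+k^2v,\qquad \chi''+2\mathcal H\chi'+(k^2+a^2M^2)\chi=\tfrac13a^2\rho\Delta+F'\Delta'. \tag{9}
$$

Now set
$$
y=\Delta-\frac{3\chi}{2F},\qquad p=a\sqrt F\,k^2v,\qquad u=a\chi,\qquad \omega^2=k^2+a^2m^2 .
$$
Substitution in Eqs. (8), (9) and the Euler equation gives the exact system
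$$
y'=\frac p{a\sqrt F}-\frac{3(1-\alpha)\mathcal H}{2aF}u,\qquad p'=\frac{\rho_0y+k^2u+T}{2\sqrt F}, \tag{10}
$$
$$
u''-\tfrac32\alpha\mathcal Hu'+\omega^2u=S, \tag{11}
$$
where
$$
S=\tfrac13\rho_0y+\alpha\mathcal H\sqrt F\,p,\qquad T=\tfrac32\mathcal H(\alpha u'-\beta\mathcal Hu).
$$
This is a rearrangement of known equations [17,18]. We impose the $\Lambda$CDM growing mode with the scalaron at rest in its instantaneous equilibrium:
$$
y=D,\qquad p=a^2H_\Lambda D_N,\qquad u=S/\omega^2,\qquad u'=0\qquad\text{at }N_i. \tag{12}
$$
We measure velocities by $\Theta=k^2v/\mathcal H$, which equals $D_N$ in $\Lambda$CDM.

### 3.3 Metric potentials

Eq. (8) and $F(\Psi-\Phi)=\chi-F'v$ give the potentials exactly:
$$
-2aFk^2\Phi_{\rm WL}=\rho_0y+T,\qquad aFk^2(\Psi-\Phi)=k^2u-\alpha\mathcal H\sqrt F\,p. \tag{13}
$$
Define $\mu_+,\mu_-,\mu_0$ by
$$
-2Fk^2\,(\Phi,\Psi,\Phi_{\rm WL})=a^2\rho\Delta\,(\mu_+,\mu_-,\mu_0).
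$$
From here on we set
$$
\kappa=\frac{k^2}{\omega^2},\qquad \theta=\frac{\mathcal H}\omega=\varepsilon\sqrt{1-\kappa},\qquad \ell=(\ln\omega)_N=(1-\kappa)(\ln am)_N .
$$
The quasistatic prediction is $\mu_\pm=1\pm\kappa/3$, $\mu_0=1$, $\Delta=Y$ and $\Theta=Y_N$, with $Y$ from Eq. (1).

The usual formula [1,6] has an extra factor $1/F$ in $\mu$ and uses $F/(3F_R)$, at the $\Lambda$CDM curvature, in place of $m^2$. For regular models this changes $\mu$ by $O(\varepsilon^2)$. By the Riccati equation it then changes $\ln Y$ and $\ln Y_N$ by $O(\varepsilon^2)$.

### 3.4 Comparison with the quasistatic approximation

The size of the scalaron oscillations is controlled by the total *increase* of the comoving mass over the interval considered,
$$
Q=\exp\int\left[(\ln a^2m^2)_N\right]_+{\rm d}N .
$$
A decrease of the mass does not contribute to $Q$, however large or sudden it is. Put $b=\max(\varepsilon^2,|\alpha|,|\gamma|)$ and
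$$
\mathcal E(N)=\int_{N_i}^N\Big[8b+0.21\,(2Q-1)\,\varepsilon\max\big(1,|(\ln am)_N|\big)\Big]{\rm d}N .
$$
These quantities depend only on the background.

**Theorem 1.** *Consider any $f(R)$ background with $F>0$, $m^2>0$ and*
$$
\alpha\le0,\qquad b\le10^{-3},\qquad |\beta|\le\tfrac1{10},\qquad Q<2,\qquad \mathcal E<\tfrac1{20}.
$$
*For every $k>0$, the exact solution with data (12) satisfies*
$$
\Big|\ln\frac\Delta Y\Big|\le\mathcal E+7b,\qquad
\Big|\ln\frac\Theta{Y_N}\Big|\le\mathcal E+2b+0.22\,(2Q-1)\,\varepsilon,\qquad |\mu_0-1|\le7b .
$$
*Moreover, $x=\omega^2u/S-1$ obeys $|x|\le2Q-1$, and $|\mu_\pm-1\mp\kappa(1+x)/3|\le21b$.*

The proof is in Appendix A. If the comoving Compton wavelength never shrinks, then $Q=1$ and $0\le u\le2S/\omega^2$. The scalaron then never takes the repulsive sign.

As an illustration, take the $n=2$ HS model with $\Omega_{m,0}=0.3$, to leading order in $|f_{R_0}|$. With $X=\rho/\Lambda$ we have $\varepsilon\propto(X+1)^{1/2}(X+4)^{-2}$ and $|(\ln am)_N|=|5X-4|/(X+4)$. Today $\varepsilon^2\simeq0.97|f_{R_0}|$ and $Q\simeq1.1$. The leading term of $\mathcal E$ is below $0.44|f_{R_0}|^{1/2}$, which is $0.14\%$ at $|f_{R_0}|=10^{-5}$.

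For regular models the order of the error improves, and the two potentials converge separately.

**Theorem 2.** *Under the hypotheses of Lemma 1, uniformly in $k>0$,*
$$
\ln\frac\Delta Y=O(\varepsilon^2),\qquad \ln\frac\Theta{Y_N}=O(\varepsilon^2),\qquad \mu_\pm=1\pm\frac\kappa3+O(\kappa\varepsilon+\varepsilon^2).
$$
*The leading corrections to the lensing potential and the density are*
$$
\mu_0=1-\tfrac32\Omega_m\theta^2+O(\varepsilon^3),\qquad \ln\frac\Delta Y=X_1+\tfrac32\Omega_m\theta^2+O(\varepsilon^3),
$$
*where $X_1$ and $X_2$ vanish at $N_i$ and solve*
$$
\begin{aligned}
(X_1)_N&=g(X_2-X_1+\gamma)-\tfrac12\Omega_m\theta^2\left[3+\kappa(g-2\ell)\right],\\
(X_2)_N&=\Gamma(X_1-X_2+\gamma)+\tfrac12\kappa\alpha-\kappa\Omega_m\theta^2\,\ell\,(g-2\ell)/g .
\end{aligned} \tag{14}
$$

The proof is in Appendix B. For $k\lesssim am$ we have $1-\mu_0\asymp\varepsilon^2\asymp1-F$, so the overall order $O(|f_{R_0}|)$ is optimal. Eqs. (1) and (14) determine the density to $O(|f_{R_0}|^{3/2})$ on all scales without solving for the scalaron perturbation.

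## 4. Cosmological implications

We compare with the $\Lambda$CDM model that has the same $\rho_0$, $\Lambda$ and initial spectrum. The quasistatic inequality $Y\ge D$ does not settle the sign of $\Delta-D$. At fixed $k$ the quasistatic gain is $O(|f_{R_0}|)$, the same order as the neglected terms, so the two must be compared.

### 4.1 Lower bound on the growth

**Theorem 3.** *Under the hypotheses of Lemma 1, for $N\ge N_i+1$ and all $k>0$,*
$$
\min\left(\ln\frac\Delta D,\ \ln\frac\Theta{D_N}\right)\ge\frac{\kappa}{80\nu_+^2}-4\varepsilon^2. \tag{15}
$$

*Proof.* Lemma 1 gives $(\ln\kappa)_N=-2\ell\le3\nu_+-2+O(\varepsilon)$. Insert this in Eq. (3) and use $1-e^{-4\tau}\ge4\tau e^{-2\tau}$:
$$
\ln\frac YD\ge(1-O(\varepsilon))\frac\kappa8\int_0^1\tau e^{-3\nu_+\tau}{\rm d}\tau\ge(1-O(\varepsilon))\frac{0.98\,\kappa}{72\nu_+^2}.
$$

For the loss we use the logarithmic errors $\xi_1,\xi_2$ of Eq. (A.4). Appendix B shows that $x,w=O(\varepsilon)$. The sources in Eq. (A.3) therefore satisfy
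$$
E_1\ge-\tfrac12|\alpha|-O(\kappa\varepsilon^2+\varepsilon^3),\qquad E_2=O(\kappa\varepsilon^2+\varepsilon^4).
$$
In the equation for the smaller of $\xi_1,\xi_2$, the square bracket in Eq. (A.4) is at least $\gamma\ge-|\alpha|/2-O(\varepsilon^4)$. With Eq. (2), this gives
$$
\left[\min(\xi_1,\xi_2)\right]_N\ge-1.1|\alpha|-O(\kappa\varepsilon^2+\varepsilon^3).
$$
By Eq. (7), $\int|\alpha|\,{\rm d}N\le-\ln F\le(4-3\Omega_m)\varepsilon^2+O(\varepsilon^4)$. Earlier values of $\kappa$ are at most $Q\kappa(N)$, and $Q<2$ by Appendix B.

Finally, $\Delta\ge y$, and Eq. (A.7) gives $\ln(\Theta/Y_N)\ge\xi_2-|\alpha|/2-O(\kappa\varepsilon^2+\varepsilon^4)$. The total loss is thus at most
$$
(4.4-1.8\Omega_m)\varepsilon^2+O(\kappa\varepsilon^2+\varepsilon^3),
$$
and $4.4-1.8\Omega_m\le3.95$. For small $|f_{R_0}|$ the remainders fit within the margins in Eq. (15). ∎

Since $\kappa/\varepsilon^2=(\mathcal H^2/k^2+\varepsilon^2)^{-1}$, every mode with $k\ge18\nu_+\mathcal H$ is strictly enhanced for small $|f_{R_0}|$. No mode is suppressed by more than a fraction $4\varepsilon^2$.

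### 4.2 The $\sigma_8$ tension

We define $\sigma_8$ and $f_g\sigma_8$ as the root mean squares of $\Delta$ and $\Theta$, smoothed over the same comoving radius $8h^{-1}$ Mpc in both theories.

**Corollary.** *In the setting of Theorem 3, suppose that modes with $k\ge26\nu_+\mathcal H$ supply at least half of the $\Lambda$CDM value of $\sigma_8^2$. Then $\sigma_8$ and $f_g\sigma_8$ strictly exceed their $\Lambda$CDM values.*

*Proof.* Let $\langle\cdot\rangle$ be the average over $k$ weighted by the $\Lambda$CDM variance. Jensen's inequality and Eq. (15) give
$$
\ln\frac{\sigma_8}{\sigma_8^\Lambda}\ge\Big\langle\ln\frac\Delta D\Big\rangle\ge\left(\frac{26^2}{160}-4-O(\varepsilon^2)\right)\varepsilon^2>0 .
$$
The same argument applies to $\Theta$. ∎

The concordance spectrum meets this condition. Today it has $P(k)\le3\times10^4h^{-3}{\rm Mpc}^3$ and $\sigma_8^2\ge0.64$ [19]. Modes below $k_*=0.08h\,{\rm Mpc}^{-1}\simeq240H_0$ contribute at most $k_*^3P_{\max}/6\pi^2<0.26$. For $\Omega_{m,0}=0.3$ and $z\le2$ we have $\mathcal H\le H_0$, so the corollary covers $\nu_+\le9$. This includes the HS models with $n\le6$ and the Starobinsky models with $n\le3$.

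## 5. Viable models with suppressed growth

Some control on the variation of the mass is necessary. Small, rapid ripples in $F_R$ can reverse the averaged scalar force, by a mechanism related to Kapitza's averaging [20].

**Theorem 4.** *Fix a $\Lambda$CDM history on a compact time interval and any real $\mu_*<1$. For every large $L$ there are a smooth viable $f$ and an exact background on this interval with*
$$
R'<0,\qquad m\asymp L,\qquad 1-F=O(L^{-2}),\qquad H/H_\Lambda=1+O(L^{-2}),
$$
*and with the following property. At $k=\sqrt7L/4$, the exact solution with data (12) has bounded curvature perturbation $\chi/F_R$ and satisfies*
$$
\Delta=\delta_*+O(L^{-1}),\qquad \delta_*''+\mathcal H\delta_*'=\tfrac12\mu_*a^2\rho\,\delta_* .
$$
*Here $\delta_*$ evolves on the $\Lambda$CDM background from the same data as $D$.*

*Proof.* Put the initial time at $\eta=0$.

*Step 1: a stable oscillator with negative mean response.* We use the Ermakov–Pinney transformation [21]. For small $A>0$ and $1<j<2$, let
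$$
\Upsilon=(1+A\cos j\psi)^{1/3},\qquad \tau=\int_0^\psi\Upsilon^2{\rm d}\psi,\qquad q(\tau)=\Upsilon^{-4}+\Upsilon^{-3}(\Upsilon^{-1})_{\psi\psi}.
$$
For $U=\Upsilon X(\psi)$, differentiation gives $U_{\tau\tau}+qU=\Upsilon^{-3}(X_{\psi\psi}+X)$. The Floquet multipliers of this Hill operator are therefore $e^{\pm2\pi i/j}$, which are not real.

The periodic solution of $U_{\tau\tau}+qU=1$ and its mean over $\tau$ are
$$
U_*=\Upsilon\left(1+\frac{A\cos j\psi}{1-j^2}\right),\qquad \bar U=\frac1{c_A}\left(1-\frac{A^2}{2(j^2-1)}\right).
$$
Here $c_A=1+O(A^2)$ is the mean of $\Upsilon^2$ over $\psi$, which does not depend on $j$. We obtain $\bar U=48(\mu_*-1)/7<0$ by choosing
$$
j^2=1+\frac{A^2}{2(1-\bar Uc_A)} .
$$

As $A\to0$, $q\to1$ uniformly and its period tends to $2\pi$. The multipliers for the shifted potential $q_0=q-7/16$ then tend to $\pm i$, and the periodic solution $U_0$ of $U_{\tau\tau}+q_0U=1$ tends to $16/9$. Fix $A$ so small that these multipliers are not real and $q_0,U_0>0$.

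*Step 2: averaging.* Suppose that $L^{-2}U''+q(L\eta)U=S+E$. Write $\mathbf U=(U,U'/L)$ and $\mathbf U_*=(U_*,U_{*\tau})$, and let $\mathsf A(\tau)$ be the matrix of the homogeneous system. Then $\mathbf Z=\mathbf U-S\mathbf U_*$ satisfies
$$
\mathbf Z'=L\mathsf A\mathbf Z-S'\mathbf U_*+L\,(0,E).
$$
Non-real multipliers make the propagator uniformly bounded [22], so
$$
|\mathbf Z|\le C\Big(|\mathbf Z(0)|+\int_0^\eta(|S'|+L|E|)\,{\rm d}\eta\Big). \tag{16}
$$
If $S$ is a fixed smooth function, the term $\int|S'|$ can be replaced by $O(L^{-1})$. To see this, subtract $S'\mathbf U_1/L$ from $\mathbf Z$, where $\mathbf U_1$ is the periodic solution of $\mathbf U_{1\tau}=\mathsf A\mathbf U_1-\mathbf U_*$.

Direct differentiation also gives
$$
U=(S+E)U_*-L^{-1}\left(U_*U'/L-U_{*\tau}U\right)'. \tag{17}
$$
The same statements hold for $q_0$ and $U_0$.

*Step 3: the background.* Prescribe $a^2m^2=L^2q_0(L\eta)$. By Eqs. (4) and (6), the time derivative of Eq. (5) is the following equation for $W=-F'$:
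$$
W''+\left(a^2m^2-\frac{a^2\rho}F+\frac{3W'}{2F}\right)W=\rho_0H. \tag{18}
$$
Solve it together with the second of Eqs. (4), written as
$$
\Big(\mathcal H+\frac{F'}{2F}\Big)'=\mathcal H^2-\frac{a^2\rho}{2F}+\frac{\mathcal HF'}F-\frac{F'^2}{2F^2}.
$$
Take $\Lambda$CDM data for $a$ and $\mathcal H$, and $F(0)=1-L^{-2}$. Apply Step 2 to $U=L^2W$ with potential $q_0$ and $S=\rho_0H_\Lambda(\eta)$, choosing $\mathbf Z(0)=0$.

While $|\mathbf Z|\le1$, both $F'$ and $1-F$ are $O(L^{-2})$, and $F''=O(L^{-1})$. Grönwall's inequality keeps $a$ and $\mathcal H$ within $O(L^{-2})$ of $\Lambda$CDM, so $E=O(L^{-2})$. Step 2 then gives $\mathbf Z=O(L^{-1})$. The solution therefore covers the whole interval, and $W>0$ because $U_0>0$.

Define $V$ by the first of Eqs. (4). The second then implies $\dot V=R\dot F/2$, and Eq. (5) holds with $J=FR-4V$. Eq. (18) says that $\dot J=3M^2\dot F$, with $M^2$ given by Eq. (6). Since $\dot J=F\dot R-R\dot F$, we get
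$$
F\dot R=(3M^2+R)\dot F<0 .
$$
Thus $f=FR-2V$ is a smooth function of $R$, with $f_R=F$, $F_R>0$ and the prescribed mass. Extend $F_R$ positively beyond the curvatures visited, with integral small enough to keep $0<F<1$.

*Step 4: the perturbation.* At $k^2=7L^2/16$ we have $\omega^2=L^2q$. For $U=L^2u$, Eq. (11) has the form of Step 2 with $E=O(L^{-3})|\mathbf U|$. Also $T=O(L^{-3})|\mathbf U|$, and $y',p',S'$ are $O(|y|+|p|+|\mathbf U|)$. Eq. (16) and Grönwall's inequality bound $y$, $p$ and $\mathbf U$ uniformly in $L$. Hence $\chi/F_R=O(1)$ and $\Delta=y+O(L^{-2})$.

Insert Eq. (17) in Eq. (10) and integrate:
$$
p(\eta)-p(0)=\frac{\rho_0}2\int_0^\eta\Big(1+\frac7{48}U_*(L\tilde\eta)\Big)y\,{\rm d}\tilde\eta+O(L^{-1}),\qquad y'=\frac pa+O(L^{-2}).
$$
Since $y'$ is bounded, one integration by parts replaces $U_*$ by $\bar U$ at a cost $O(L^{-1})$. We chose $1+7\bar U/48=\mu_*$, so Grönwall's inequality gives $y=\delta_*+O(L^{-1})$. ∎

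In these models $k/\mathcal H\to\infty$ and $|F-1|\to0$. The quasistatic formula predicts enhanced growth, yet for $0\le\mu_*<1$ the true growth falls below $\Lambda$CDM by a finite amount. The criterion of Refs. [1,7] therefore needs an additional assumption on the time dependence of $F_R$. Theorem 1 does not apply here because $\ln Q\asymp L$.

By continuity, the suppression persists for $k/L$ in an open interval. The models are finely tuned, and other wavenumbers may be resonantly amplified, so we make no claim that they lower $\sigma_8$.

## 6. Conclusions

The agreement between the full and quasistatic equations found numerically in Ref. [1] holds on every scale for all regular models with small $|f_{R_0}|$. The error is $O(|f_{R_0}|)$ for the density, velocity and lensing potential, and at most $O(|f_{R_0}|^{1/2})$ for the two Bardeen potentials separately. Under the spectral condition of Section 4.2, the full equations strictly raise $\sigma_8$ and $f_g\sigma_8$. Viability alone guarantees neither the approximation nor enhanced growth at a given sub-Hubble scale.

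The constants in Theorem 1 are explicit, and its hypotheses can be checked on any given background. We have not computed the smallness threshold on $|f_{R_0}|$ in Lemma 1, Theorems 2 and 3, and the corollary. It also remains open whether a rippled model can lower $\sigma_8$ while staying stable at all wavenumbers.

## Appendix A. Proof of Theorem 1

*Variables.* Let $\hat H=\sqrt FH$ and $\hat\Omega=\Omega_m(1+\gamma)^2$, so that $\rho_0=3\hat\Omega a^3\hat H^2$. Define
$$
G=\frac p{a^2\hat Hy},\qquad \Xi=\hat\Omega+\alpha G,\qquad w=\frac{\omega u'}S,\qquad r=\sqrt{x^2+w^2}.
$$
Then $S=a^3\hat H^2\Xi y$, $u/(aF)=\theta^2\Xi(1+x)y$, and $T=tS$ with $t=\frac32[\alpha\theta w-\beta\theta^2(1+x)]$. With $s=S_N/S$, Eqs. (10) and (11) give
$$
\begin{aligned}
\frac{y_N}y&=G-\tfrac32(1-\alpha)\theta^2\Xi(1+x),\\
P\equiv\frac{p_N}{a^2\hat Hy}&=\tfrac32\hat\Omega+\tfrac12\Xi\left[\kappa(1+x)+t\right],\\
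\Xi s&=\hat\Omega\,\frac{y_N}y+\left(\beta-\tfrac12\alpha^2\right)G+\alpha P,
\end{aligned} \tag{A.1}
$$
$$
x_N=\frac w\theta-(1+x)(s-2\ell),\qquad w_N=-\frac x\theta-\left(s-\ell-\tfrac32\alpha\right)w. \tag{A.2}
$$

The oscillating force $k^2u$ is removed by the shift $\tilde p=p+\kappa u'/(2\sqrt F)$. Indeed, Eq. (11) gives
$$
2\sqrt F\,\tilde p'=\rho_0y+T+\kappa S+\kappa(\alpha-2\ell)\mathcal Hu'.
$$
Therefore $y_N=\tilde p/(a^2\hat H)+E_1y$ and $\tilde p_N=a^2\hat Hy\,(\frac32\mu\hat\Omega+E_2)$, where
$$
\begin{aligned}
E_1&=-\tfrac12\kappa\theta\Xi w-\tfrac32(1-\alpha)\theta^2\Xi(1+x),\\
E_2&=\tfrac12\left(\kappa\alpha G+\Xi t+\kappa\theta\Xi w\alpha\right)-\kappa\theta\Xi w\ell .
\end{aligned} \tag{A.3}
$$
The logarithmic errors $\xi_1=\ln(y/Y)$ and $\xi_2=\ln(\tilde p/\Pi)$ obey
$$
\begin{aligned}
(\xi_1)_N&=g\left[(1+\gamma)e^{\xi_2-\xi_1}-1\right]+E_1,\\
(\xi_2)_N&=\Gamma\left[(1+\gamma)e^{\xi_1-\xi_2}-1\right]+\frac{e^{\xi_1-\xi_2}E_2}{(1+\gamma)g}.
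\end{aligned} \tag{A.4}
$$

*Continuity argument.* Let $d=\max(|\xi_1|,|\xi_2|)$. Initially $d=r=0$ and $S>0$. Consider the maximal interval on which $d\le1/20$, $r\le3$ and $S>0$.

Maximizing over $\kappa\in[0,1]$ gives
$$
\kappa\theta\le0.385\,\varepsilon,\qquad \kappa\theta|\ell|\le0.186\,\varepsilon\,|(\ln am)_N|. \tag{A.5}
$$
The identity $G=g(1+\gamma)e^{\xi_2-\xi_1}-\kappa\theta\Xi w/2$ and the definition of $\Xi$ first give $|G|\le1.35$. With Eq. (2) they then give
$$
0.88g\le G\le1.13g,\qquad 0.99\,\Omega_m\le\Xi\le\hat\Omega\le1.003\,\Omega_m .
$$
Also $|t|\le0.75b$. From Eq. (A.1), $\Xi s\ge0.149\,G-10b>0$, so the source $S$ is increasing.

*The scalaron.* By Eq. (A.2),
$$
r\,r_N=-s(r^2+x)+\ell\left[r^2-1+(1+x)^2\right]+\tfrac32\alpha w^2 .
$$
When $r\ge1$, the first and last terms are nonpositive and the bracket lies in $[0,2r(1+r)]$. Hence $(1+r)_N\le2[\ell]_+(1+r)$ whenever $r\ge1$. Since $\int2[\ell]_+{\rm d}N\le\ln Q$, we get $r\le2Q-1<3$.

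*The matter variables.* If $\xi_j=d$, the square bracket in its equation (A.4) is at most $\gamma$. If $\xi_j=-d$, it is at least $\gamma$. The upper derivative of $d$ therefore satisfies
$$
d_N\le\max\left(1.2b+|E_1|,\ 2b+1.107\,|E_2|/g\right).
$$
The bounds above give $|E_1|\le6.03b+0.502\,\kappa\theta|w|$ and $|E_2|/g\le0.97b+1.003\,\kappa\theta|w\ell|$. Thus
$$
d_N\le8b+\kappa\theta|w|\max(0.51,\ 1.12|\ell|). \tag{A.6}
$$
With Eq. (A.5) and $|w|\le2Q-1$, this yields $d\le\mathcal E<1/20$. None of the three conditions can fail, so they hold on the whole interval.

*The observables.* The definitions and Eq. (13) give
$$
\frac\Delta y=1+\tfrac32\theta^2\Xi(1+x),\qquad
\frac\Theta{Y_N}=(1+\gamma)e^{\xi_2}\left[1-\frac{\kappa\theta\Xi w\,e^{\xi_1-\xi_2}}{2g(1+\gamma)}\right], \tag{A.7}
$$
$$
\mu_0=\frac y\Delta\left(1+\frac{\Xi t}{3\hat\Omega}\right),\qquad
\mu_\pm=\mu_0\pm\frac y\Delta\,\frac{\kappa\Xi(1+x)-\alpha G}{3\hat\Omega}. \tag{A.8}
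$$
Here $|y/\Delta-1|\le6.1b$ and $G/\hat\Omega\le5.5$. The logarithm of the square bracket in Eq. (A.7) is at most $0.57\,\kappa\theta|w|$ in modulus. Substitution gives the stated bounds. ∎

## Appendix B. Estimates for regular models

### Proof of Lemma 1

Define $\zeta=-J_N/(3\rho)$, $\varepsilon_M=H/M$ and
$$
h_1=\frac{H_N}H=\frac R{6H^2}-2,\qquad \lambda=3\rho\frac{{\rm d}\ln M^2}{{\rm d}J}=\frac{3\rho\nu F}{R(F-RF_R)^2},\qquad c_1=h_1+\lambda .
$$
Since ${\rm d}J=3M^2{\rm d}F$, Eq. (4) gives
$$
\alpha=-\frac{\rho\zeta}{FM^2},\qquad (\ln M^2)_N=-\lambda\zeta,\qquad (1+\gamma)^2=(1+\alpha)\frac{\rho+\Lambda}{\rho+V}. \tag{B.1}
$$

Work on the maximal interval where $J/\rho$ and $\zeta$ lie in $[\frac12,2]$. By Eq. (7), $J=R-4\Lambda+O(R^2F_R)$ and $0\le\Lambda-V=O(R^2F_R)$. Because $\rho\ge\Lambda/3$, it follows that $R>4\Lambda$, that $R$ decreases, and that
$$
R\asymp\rho\asymp H^2,\qquad \varepsilon^2\asymp\varepsilon_M^2\asymp RF_R=O(|f_{R_0}|).
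$$
The functions $h_1$ and $\lambda$ and their first derivatives are bounded. Since $\rho\varepsilon_M^2\asymp R^2F_R$ and $\nu\ge\nu_->2$,
$$
(\rho\varepsilon_M^2)(N-\tau)\le Ce^{-3(\nu_--2)\tau}(\rho\varepsilon_M^2)(N)\qquad(\tau\ge0). \tag{B.2}
$$
This gives item 1.

Eq. (5) reads
$$
\rho\varepsilon_M^2(\zeta_N+h_1\zeta+\lambda\zeta^2)=\tfrac13(J-\rho). \tag{B.3}
$$
In terms of $Z_1=\rho\varepsilon_M(\zeta-1)$ and $Z_2=\frac13(J-\rho)-\rho\varepsilon_M^2c_1$, it becomes
$$
(Z_1)_N=\frac{Z_2}{\varepsilon_M}-\left(3+\lambda+\tfrac12\lambda\zeta\right)Z_1,\qquad (Z_2)_N=-\frac{Z_1}{\varepsilon_M}-(\rho\varepsilon_M^2c_1)_N .
$$
The terms in $1/\varepsilon_M$ generate a rotation, and $\lambda>0$. Hence $|(Z_1,Z_2)|_N\le C\rho\varepsilon_M^2$. The initial data and Eq. (B.2) give $Z_1,Z_2=O(\rho\varepsilon^2)$.

Thus $\zeta=1+O(\varepsilon)$ and $J/\rho=1+O(\varepsilon^2)$, so the interval extends to $a=1$. Eq. (B.3) and its derivative give $\zeta_N=O(1)$ and $\zeta_{NN}=O(\varepsilon^{-1})$.

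Items 2 and 3 now follow from Eq. (B.1), from $V\le\Lambda$, and from $\beta=\alpha_N+\alpha^2+(1+h_1)\alpha$. Item 4 follows because $m^2-M^2$ and its first two derivatives are $O(\rho)$. ∎

### Proof of Theorem 2

By item 4 of Lemma 1 and $\nu>2$,
$$
\ln Q\le\int\Big[2-\frac{6\rho}{\rho+4\Lambda}\Big]_+{\rm d}N+O(\varepsilon)\le\ln\left[6^{2/3}\left(\tfrac{13}{18}\right)^2\right]+O(\varepsilon).
$$
Here the integrand is supported on $\Lambda/3\le\rho\le2\Lambda$. The number in the last bracket is less than $1.73$, so $Q<2$. Also $\alpha<0$, $b,\beta=O(\varepsilon^2)$ and $\mathcal E=O(\varepsilon)$, so Theorem 1 applies. Both $\ell$ and $\ell_N$ are bounded uniformly in $k$.

Let $s_0$ be the expression for $s$ in Eq. (A.1) with $x=w=0$. Then $s=s_0+O(\varepsilon^2)$ and $s_0=G+O(\varepsilon^2)>0$. Since
$$
G_N=P-G\left(2+h_1+\tfrac12\alpha+y_N/y\right)=O(1),
$$
Lemma 1 gives $(s_0)_N=O(1)$.

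With $\tilde w=w-\theta(s_0-2\ell)$, Eq. (A.2) becomes
$$
x_N=\frac{\tilde w}\theta-(s_0-2\ell)x+O(\varepsilon^2),\qquad \tilde w_N=-\frac x\theta-(s_0-\ell)\tilde w+O(\varepsilon).
$$
The norm $\tilde r=|(x,\tilde w)|$ therefore satisfies $\tilde r_N\le2[\ell]_+\tilde r+C\varepsilon$, and it starts at $O(\varepsilon(N_i))$. Hence $x,w=O(\varepsilon)$.

Eq. (A.6) now gives $d=O(\varepsilon^2)$, so $G=g+O(\varepsilon^2)$. Moreover $t=O(\varepsilon^4)$. Eqs. (A.7) and (A.8) yield all the claims except the one involving $X_1$.

For that claim, Eq. (A.2) gives $w=\theta(g-2\ell)+\theta x_N+O(\varepsilon^2)$. Insert this in Eq. (A.3) and expand Eq. (A.4) to first order in $\xi_j$ and $\gamma$. The result is Eq. (14) with additional terms $-K_jx_N+O(\varepsilon^3)$, where
$$
K_1=\tfrac12\kappa\Omega_m\theta^2,\qquad K_2=\kappa\Omega_m\theta^2\ell/g .
$$
Both $K_j$ and $(K_j)_N$ are $O(\varepsilon^2)$. The functions $\xi_j+K_jx$ therefore vanish at $N_i$ and solve Eq. (14) up to $O(\varepsilon^3)$. The maximum-norm argument used for Eq. (A.6) gives $\xi_j=X_j+O(\varepsilon^3)$, and Eq. (A.7) completes the proof. ∎
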